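\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A nearly exponential bound on\\ edge-ordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{edge-ordered Ramsey number} $\overline{R}_e(\mathfrak{G})$ of a graph $\mathfrak{G}$ with linearly ordered edges is the least $N$ such that, for some ordering of the edges of $K_N$, every 2-coloring contains a monochromatic copy of $\mathfrak{G}$.
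Balko and Vizer asked whether these numbers are at most exponential in the number $n$ of vertices.

We prove that $\overline{R}_e(\mathfrak{G})\le 2^{O(n(\log\log n)^8)}$, improving the bound $2^{O(n^2\log^2 n)}$ of Fox and Li.
For complete graphs, this is tight up to the power of $\log\log n$.
A random ordering of $K_N$, or an ordering that serves all $\mathfrak{G}$ at once, needs $N\ge 2^{(1-o(1))n\log n}$, so our ordering has to be built specifically for $\mathfrak{G}$.
\end{abstract}

\section{Introduction}

An \emph{edge-ordered graph} $\mathfrak{G}=(G,\prec)$ is a graph $G$ together with a linear order $\prec$ on its edges.
A \emph{copy} of $\mathfrak{G}$ in another edge-ordered graph is the image of an embedding of $G$ that respects the two orders.
The \emph{edge-ordered Ramsey number} $\overline{R}_e(\mathfrak{G})$ is the least $N$ for which the edges of $K_N$ can be ordered so that each red-blue coloring of them has a monochromatic copy of $\mathfrak{G}$.

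These numbers were introduced by Balko and Vizer~\cite{bv}.
They derived finiteness from the Graham--Rothschild Theorem, and they proved the bound $2^{O(n^3\log n)}$ for bipartite graphs on $n$ vertices.
Finiteness also follows from the work of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn}.
Fox and Li~\cite{fl} showed that $\overline{R}_e(\mathfrak{G})\le 2^{100n^2\log^2 n}$ for all $\mathfrak{G}$ on $n$ vertices.
Recently, Balko and Gli\v{s}i\'c~\cite{bg} obtained new estimates for hypergraphs and for three or more colors.
For graphs and two colors, the Fox--Li bound is the best one we know of in the literature.

The ordinary Ramsey number of $K_n$ lies between $2^{n/2}$ and $4^n$~\cite{erdos,es}.
Balko and Vizer asked whether $\overline{R}_e(\mathfrak{G})\le 2^{O(n)}$ always holds; see also the survey~\cite{survey}.
The analogous question for induced Ramsey numbers was answered affirmatively by Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{acdfm}, and Nenadov~\cite{nenadov} extended their result.
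In that problem the target prescribes one bit for each pair of vertices, whereas an edge-ordering prescribes about $2\log n$ bits.

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$.
For a function $f$ and a finite set $Y$, we let $f(Y)$ be the average of $f$ over $Y$.
We use $F(x,Y')$ and $F(Y,Y')$ in the same way for functions of two variables.
The \emph{density} of $A$ in $Y\supseteq A$ is $|A|/|Y|$.

\section{Our results}

Our main result answers the question of Balko and Vizer up to a power of $\log\log n$ in the exponent.

\begin{theorem}\label{thm-main}
There is a constant $C$ such that every edge-ordered graph $\mathfrak{G}$ on $n\ge 4$ vertices satisfies
\[\overline{R}_e(\mathfrak{G})\le 2^{Cn(\log\log n)^8}.\]
\end{theorem}

We do not prove the bound $2^{O(n)}$, and we have not optimized the exponent $8$.
Together with the lower bound of Erd\H{o}s~\cite{erdos}, Theorem~\ref{thm-main} gives the following estimate.

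\begin{corollary}
Every edge-ordering $\mathfrak{K}_n$ of $K_n$ satisfies $\log\overline{R}_e(\mathfrak{K}_n)=n(\log\log n)^{O(1)}$.
\end{corollary}

The ordering of $K_N$ used by Fox and Li is random, and it works for all $\mathfrak{G}$ simultaneously.
No ordering with either property can give Theorem~\ref{thm-main}, by a counting argument that also appears in~\cite{fl}.
There are $\binom n2!=2^{(1-o(1))n^2\log n}$ edge-orderings of $K_n$ and at most $N^n$ injections from $[n]$ to $[N]$.
Thus, if $N\le 2^{(1-\eps)n\log n}$ for a fixed $\eps>0$, then every ordering of $K_N$ misses almost all edge-orderings of $K_n$.
Likewise, a random ordering of $K_N$ almost surely misses any given one, even before it is colored.

One of our tools is an embedding result that may be useful elsewhere.
A pair $(U,U')$ of disjoint nonempty vertex sets of a graph is \emph{$(\theta,\rho)$-dense} if there are at least $\rho|A||B|$ edges between any $A\subseteq U$ and $B\subseteq U'$ with $|A|\ge\theta|U|$ and $|B|\ge\theta|U'|$.
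A \emph{transversal clique} of $U_1,\dots,U_n$ is a clique with one vertex in each $U_a$.
Greedy embedding finds such a clique when $\theta$ is roughly $\rho^n$.
If few edges are missing, then much less suffices.

\begin{theorem}\label{thm-switch}
Let $U_1,\dots,U_n$ be pairwise $(2^{-10n},\rho)$-dense sets, and let $r\ge0$ satisfy $\rho^{2r}\ge 2^{-n}$.
Suppose that, for every $i$ and every choice of $x_a\in U_a$ for $a\ne i$, a uniformly random vertex of $U_i$ has on average at most $r$ non-neighbors among the vertices $x_a$.
Then there is a transversal clique.
\end{theorem}

We now sketch the proof of Theorem~\ref{thm-main}.
Our ordering contains many blow-ups of $\mathfrak{G}$, and every large vertex set meets some of them evenly.
If a greedy embedding into such a blow-up fails, we obtain a \emph{hole}: two large sets joined almost entirely in one color, by edges from a short interval of the ordering.
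Repeating this inside the two sets gives many parts with holes between them.

Holes with error $n^{-O(1)}$ are easy to use.
However, finding one greedily costs a factor $n^{O(n)}$, and $n$ parts require $\log n$ rounds.
We remove these two logarithms separately.
First, we use $O(\log\log n)$ rounds of inaccurate holes, together with Theorem~\ref{thm-switch}, to find a very accurate hole cheaply (Proposition~\ref{prop-core}).
Second, after $O(\log\log n)$ rounds of accurate holes, each part has to accommodate only $n/\log^7 n$ vertices of $\mathfrak{G}$.
At that scale we can afford to lose powers of $\log n$ (Proposition~\ref{prop-atom}).

Several ingredients come from earlier work.
Iterating sparse pairs goes back to Erd\H{o}s and Hajnal~\cite{eh}, and greedy embedding into dense pairs to Graham, R\"odl, and Ruci\'nski~\cite{grr}.
Balko and Vizer~\cite{bv} used blow-ups of the target ordering, and Fox and Li~\cite{fl} combined sparse pairs with shrinking intervals of the ordering.
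Placing blow-ups on the lines of a plane is an idea of Brown and R\"odl~\cite{br} and of Kohayakawa, Pr\"omel, and R\"odl~\cite{kpr}; see also~\cite{nenadov}.
Our seeds act as the seeds of a randomness extractor~\cite{nz}.
The passage to a smaller scale is in the spirit of Sudakov~\cite{sudakov}.

Theorem~\ref{thm-switch} is proved in Section~\ref{sec-switch}.
Sections~\ref{sec-hosts} and~\ref{sec-process} describe the constructions, and Sections~\ref{sec-atoms} and~\ref{sec-core} contain the two main propositions.
We combine them in Section~\ref{sec-main} and list open problems in Section~\ref{sec-open}.

\section{Proof of Theorem~\ref{thm-switch}}\label{sec-switch}

If $(U,U')$ is $(\theta,\rho)$-dense and $B\subseteq U'$ satisfies $|B|\ge\theta|U'|$, then fewer than $\theta|U|$ vertices of $U$ have fewer than $\rho|B|$ neighbors in $B$.
We use this in both proofs below.
The first is an induction on ratios, as in the usual proof of the Lov\'asz Local Lemma.

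\begin{proof}[Proof of Theorem~\ref{thm-switch}]
For $P\subseteq[n]$, let $t(P)$ be the probability that independent uniform vertices $x_a\in U_a$, $a\in P$, form a clique.
We show by induction on $|P|$ that $t(P\cup\{i\})\ge 2^{-3n}t(P)$ for all $i\notin P$.
This is trivial for $P=\emptyset$, and it implies $t([n])>0$.

Choose a transversal clique $(x_a)_{a\in P}$ uniformly, and independently choose a uniform $x_i\in U_i$.
For $Z\subseteq P$, let $q(Z)$ be the probability that $Z$ is the set of all $a$ with $x_a$ not adjacent to $x_i$.
We need to show $q(\emptyset)\ge2^{-3n}$.
By Markov's inequality, some $Z$ with $|Z|\le2r$ has $q(Z)\ge2^{-n}$.

For $a\in P$, let $T_a$ be the common neighborhood in $U_a$ of the vertices $x_b$ with $b\in P\setminus\{a\}$.
Given these vertices and $x_i$, the vertex $x_a$ is uniform in $T_a$.
By induction,
\[\Pr\bigl[|T_a|<2^{-10n}|U_a|\bigr]\le 2^{-10n}\,t(P\setminus\{a\})/t(P)\le2^{-7n}.\]
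Since $x_i$ is independent of $T_a$, it has at least $\rho|T_a|$ neighbors in $T_a$ with probability at least $1-2^{-6n}$.
Resampling $x_a$ therefore shows that $q(Z'\setminus\{a\})\ge\rho\,(q(Z')-2^{-6n})$ whenever $a\in Z'\subseteq P$.
Removing the elements of $Z$ one at a time gives $q(\emptyset)\ge\rho^{2r}2^{-n}-n2^{-6n}\ge2^{-3n}$.
\end{proof}

\begin{lemma}\label{lem-greedy}
Let $(U_a,U_b)$ be $(\theta,\rho_{ab})$-dense for $1\le a<b\le r$.
If $\prod_{a<b}\rho_{ab}\ge r\theta$ for every fixed $b$, then $U_1,\dots,U_r$ have a transversal clique.
\end{lemma}
\begin{proof}
Choose $x_1,x_2,\dots$ in turn, and require that $x_a$ is adjacent to at least a $\rho_{ab}$ fraction of the current candidates for $x_b$, for each $b>a$.
At least $r\theta|U_a|$ candidates for $x_a$ remain, and fewer than $r\theta|U_a|$ of them violate a requirement.
\end{proof}

We also use the following observation.
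If the vertices of a graph with $e$ edges are listed by non-increasing degree, then the $i$th vertex has at most $\min(i,2e/i)\le\sqrt{2e}$ earlier neighbors.

\section{Hosts and holes}\label{sec-hosts}

From now on, $n$ is a large power of $2$ and $\mathfrak{H}$ is a fixed edge-ordering of the complete graph on $[n]$.
We call the elements of $[n]$ \emph{roles}.
It suffices to prove Theorem~\ref{thm-main} for such $\mathfrak{H}$.
Set
\[\ell=\log n,\quad L=\lceil\log\ell\rceil,\quad g=2^{7L},\quad c=g^3,\quad k=n/g,\quad K=n2^{-L^2},\quad T=n2^{-2L^2}.\]
Thus $g=\Theta(\ell^7)$, the number $2^{L^2}$ exceeds every fixed power of $\ell$, and $2^{L^3}=n^{o(1)}$.

Our alphabet is $\Sigma=[n]^2$.
We write $\langle ab\rangle$ for the letter $(\min(a,b),\max(a,b))$, and we order $\Sigma$ so that the letters $\langle ab\rangle$ with $a\ne b$ appear in the order of the edges of $\mathfrak{H}$.
The prefix of length $t$ of a word $w$ is denoted by $w|_t$.

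A \emph{host} is a graph in which each edge carries a finite word over $\Sigma$ and an orientation.
The orientation is arbitrary unless we specify it.
Vertices $x_1,\dots,x_n$ form a \emph{copy} of $\mathfrak{H}$ if each $x_ax_b$ is an edge whose word begins with some $w_{ab}$, where no $w_{ab}$ is a prefix of another and the $w_{ab}$ increase lexicographically along $\mathfrak{H}$.
A coloring is \emph{free} if it has no monochromatic copy of $\mathfrak{H}$.
If a host has no free coloring, then its number of vertices bounds $\overline{R}_e(\mathfrak{H})$.
To see this, sort its edges lexicographically by their words, break ties arbitrarily, and insert the missing edges anywhere.

A \emph{blow-up} of a host $\Gamma$ replaces the vertices by disjoint nonempty \emph{fibers} of equal size.
It replaces each edge with word $w$ by a complete bipartite graph, all of whose words begin with $w$.
The new edges \emph{lie over} the old one, and we ignore any edges inside fibers.
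A set is \emph{$\delta$-thick} if it has density at least $\delta$ in some union of fibers.

Fix a colored blow-up of $\Gamma$, a color $\kappa$, and a word $w$.
A \emph{$(\kappa,w)$-hole} with parameters $(\delta,\eps)$ is a pair $(S_0,S_1)$ of sets of equal size such that
\begin{itemize}
\item $S_0$ and $S_1$ have density at least $\delta$ in the fibers of the tail and the head, respectively, of an edge of $\Gamma$ whose word is exactly $w$, and
\item all but at most an $\eps$ fraction of the edges between them have color $\kappa$.
\end{itemize}
A set $Y$ is \emph{$(\kappa,w)$-rich} with parameters $(\delta,\eps,\phi)$ if it contains vertex-disjoint holes of this kind that cover at least $\phi|Y|$ vertices.

\begin{lemma}\label{lem-hole}
If $Y$ is not $(\kappa,w)$-rich with parameters $(\delta,\eps,\phi)$, then there is an \emph{exceptional set} $J\subseteq Y$ with $|J|<\phi|Y|$ and with the following property.
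Any two $2\delta$-thick sets $A,B\subseteq Y\setminus J$ have subsets $A',B'$ of at least half their size such that, among the pairs in $A'\times B'$ lying over edges with word $w$, at least an $\eps$ fraction have the color other than $\kappa$.
\end{lemma}
\begin{proof}
Let $J$ be the union of a maximal family of disjoint holes in $Y$.
Let $A'$ be the part of $A$ in the fibers where $A$ has density at least $\delta$, and define $B'$ likewise.
Suppose the claimed bound failed over some edge with word $w$.
Averaging over subsets of equal size would then give a hole in $Y\setminus J$.
\end{proof}

Each of the following constructions has a parameter $Q$, which is a power of $2$ with $\log Q\ge k$.
A quantity is \emph{moderate} if it lies between $Q^{-o(1)}$ and $Q^{o(1)}$.
It is \emph{negligible} if its absolute value is at most $Q^{-\Omega(1)}$.
An event holds \emph{with overwhelming probability} if it fails with negligible probability.
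A moderate multiple of a negligible quantity is negligible, so we may take union bounds over moderately many events.

\begin{lemma}\label{lem-label}
Let $E$ be the edge set of a $Q$-regular bipartite graph with $N\le Q^2$ vertices in each part.
Let $p$ be a probability distribution on a set $\Omega$, with all values moderate.
Then there is $\nu\colon E\to\Omega$ such that, for each $o\in\Omega$, every vertex meets at most $2p(o)Q$ edges with label $o$, and
\[\Bigl|\E_{xy\in E}\,f(x)f'(y)\bigl(\one[\nu(x,y)=o]-p(o)\bigr)\Bigr|\le2Q^{-1/2}\]
for all functions $f,f'$ with values in $[-1,1]$.
\end{lemma}
\begin{proof}
Choose the labels independently from $p$.
The first property follows from the Chernoff bound.
For the second, it suffices to consider the $4^N$ pairs of $\pm1$-valued functions.
By Hoeffding's inequality, each pair fails for a given $o$ with probability at most $2e^{-8N}$.
\end{proof}

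Let $\Theta$ be a host of moderate size.
Apply Lemma~\ref{lem-label} to the incidences between the points and the non-vertical lines of $\F_Q^2$, with the uniform distribution on $V(\Theta)$.
The \emph{line host} $\mathrm{L}_Q(\Theta)$ has vertex set $\F_Q^2$.
Two points of a non-vertical line $\Lambda$ are adjacent if their labels on $\Lambda$ are adjacent in $\Theta$, and the edge inherits its word and orientation from $\Theta$.
For a set $Y$ in a blow-up of $\mathrm{L}_Q(\Theta)$, let $Y[\Lambda,o]$ be the part of $Y$ over the points of $\Lambda$ with label $o$.

\begin{lemma}\label{lem-line}
Let $Y$ have moderate density $\delta$ in a blow-up of $\mathrm{L}_Q(\Theta)$, let $f\colon Y\to[0,1]$, and let $\Lambda$ be a uniformly random non-vertical line.
With overwhelming probability, for all $o$, the set $Y[\Lambda,o]$ has size $(1+o(1))|Y|/(Q|V(\Theta)|)$ and is $(\delta/4)$-thick, and $f(Y[\Lambda,o])-f(Y)$ is negligible.
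\end{lemma}
\begin{proof}
For a point $p$, let $\bar f(p)$ be the sum of $f$ over the part of $Y$ in the fiber of $p$, divided by the size of a fiber.
The points of $\Lambda$ on distinct vertical lines are pairwise independent, so $\bar f(\Lambda)$ has mean $\bar f(\F_Q^2)$ and variance at most $1/Q$.
Together with Lemma~\ref{lem-label}, this gives
\[\E_\Lambda\Bigl|\E_{p\in\Lambda}\,\bar f(p)\one[\nu(\Lambda,p)=o]-\bar f(\F_Q^2)/|V(\Theta)|\Bigr|\le3Q^{-1/2}.\]
Apply this to $f$ and to the constant $1$, and use Markov's inequality.
Thickness follows because at most $2Q/|V(\Theta)|$ points of $\Lambda$ have label $o$.
\end{proof}

\section{The splitting process}\label{sec-process}

Let $\Gamma$ and $W$ be hosts, let $h$ be a positive integer, and let $\Omega$ be a set of \emph{addresses} with $|\Omega|^h$ moderate.
Take $\nu\colon[Q]^2\to\Omega$ from Lemma~\ref{lem-label} for the uniform distribution.
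A \emph{suffix rule} is a map $\psi$ from $\Omega^2\times[Q]^2$ to words.
The \emph{tree host} $\mathrm{T}_Q(\Gamma,h,W,\psi)$ has vertices
\[x=(v_1,s_1,\dots,v_h,s_h,y,z)\in(V(\Gamma)\times[Q])^h\times V(W)\times[Q]\]
and two kinds of edges $xx'$.
\begin{itemize}
\item Suppose that $x$ and $x'$ first differ in $v_i$, and that $\Gamma$ has an edge from $v_i$ to $v_i'$ with word $w$.
The addresses of $x$ and $x'$ in this pair are $o=\nu(s_i',z)$ and $o'=\nu(s_i,z')$.
The edge $xx'$ gets the word $w\,\psi(o,o',z,z')$.
\item Suppose that $x$ and $x'$ first differ in $y$, and that $yy'$ is an edge of $W$.
Then $xx'$ gets the word of $yy'$.
\end{itemize}
Note that the address of a vertex is selected by the \emph{seed} $s_i'$ of the other vertex.

In a blow-up of the tree host, a \emph{cell of depth $i$} is the set of vertices with given values of $v_1,s_1,\dots,v_i,s_i$.
It is a blow-up of $\Gamma$ if $i<h$, and a blow-up of $W$ if $i=h$.
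A set is \emph{spread} if no value of $z$ is shared by more than a $Q^{-1+o(1)}$ fraction of its vertices.
Since $z$ is uniform on each fiber of a cell, a $\delta$-thick subset of a cell is spread whenever $\delta$ is moderate.

Fix a coloring of the blow-up, a set $X$ of density at least $\delta_0$ in it, and numbers $D,\eps,\phi$.
Put $\delta_i=\delta_02^{-iD}$ and assume that $\delta_h$ is moderate.
Let $\xi$ be an infinite word that begins with a given word $w_0$ and continues with independent uniform letters.
We think of $\xi|_t$ as being known at time $t$.
Fix a set of permitted colors and, for each inner node of the complete binary tree of depth $h$, a set of permitted times.

The \emph{splitting process} assigns \emph{pieces} to some nodes $\tau$ of this tree.
A piece $Y_\tau$ at depth $i$ has density at least $\delta_i$ in a cell of depth $i$.
The root receives $X$ at time $|w_0|$.
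Suppose that $\tau$ has depth $i<h$ and has received its piece.
Let $t_\tau$ be the first later permitted time at which $Y_\tau$, as a set in a blow-up of $\Gamma$, is $(\kappa,\xi|_{t_\tau})$-rich with parameters $(2\delta_{i+1},\eps,\phi)$ for a permitted color $\kappa$.
If there is such a time, we perform two steps.
\begin{enumerate}
\item Take a color and a family of holes witnessing this, by a fixed rule.
Choose one hole $(S_0,S_1)$ from the family, with probability proportional to its size.
\item Independently for $j=0,1$, consider the cells of depth $i+1$ in which $S_j$ has density at least $\delta_{i+1}$.
Together they contain at least half of $S_j$.
Choose one of them with probability proportional to the size of its intersection with $S_j$.
This intersection is the piece of the $j$th child of $\tau$, and the value of $s_{i+1}$ on it is the \emph{seed} of that child.
\end{enumerate}
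Given the hole, a seed takes each value with probability at most $1/(Q\delta_h)$.

Two leaves are \emph{separated} at their last common ancestor.
We order the leaves from left to right, with the $0$th child on the left.
An \emph{extension with distortion $M$} gives each leaf $\lambda$ with a piece either a spread set $Z_\lambda\subseteq Y_\lambda$ or no set.
It may use only $\xi$, $Y_\lambda$, and fresh randomness, and it must satisfy $\E[f(Z_\lambda)\mid\xi,Y_\lambda]\le Mf(Y_\lambda)$ for all $f\ge0$.
Averages over undefined sets count as $0$.
For example, $Z_\lambda=Y_\lambda$ is an extension with distortion $1$.

\begin{lemma}\label{lem-average}
Given $\xi$, we have $\E f(Y_\tau)\le(4/\phi)^hf(X)$ for every node $\tau$ and every $f\ge0$.
If leaves $\lambda<\lambda'$ are separated at $\tau$, then, given $\xi$ and the hole $(S_0,S_1)$ at $\tau$, every $F\ge0$ satisfies
\[\E F(Z_\lambda,Z_{\lambda'})\le M^2(4/\phi)^{2h}F(S_0,S_1).\]
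\end{lemma}
\begin{proof}
Step 1 increases the expected average of a nonnegative function by a factor of at most $2/\phi$, and Step 2 by a factor of at most $2$.
Given $\xi$ and the hole, the two subtrees of $\tau$ evolve independently.
\end{proof}

The \emph{history} of a leaf $\lambda$ consists of the holes and seeds on the path to $\lambda$, together with the fresh randomness used at $\lambda$.
The \emph{address of $x\in Y_\lambda$ at an ancestor $\tau$} is $\nu(s,z)$, where $s$ is the seed of the child of $\tau$ that is not on this path.
This is the address of $x$ in every pair that it forms with a vertex of a piece on the other side of $\tau$.
If $I$ is a set of ancestors, $Z\subseteq Y_\lambda$, and $\mathbf{o}\in\Omega^I$, then $Z[\mathbf{o}]$ is the set of vertices of $Z$ with these addresses.

\begin{lemma}\label{lem-seed}
Fix $\xi$ and the histories of one or two leaves.
\begin{enumerate}
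\item[(a)] Let $\lambda$ be one of these leaves, and let $I$ be a set of its ancestors, none of which separates the fixed leaves.
Fix a spread set $Z\subseteq Y_\lambda$ and $f\colon Z\to[0,1]$.
With overwhelming probability, for all $\mathbf{o}\in\Omega^I$, we have $|Z[\mathbf{o}]|=(1+o(1))|\Omega|^{-|I|}|Z|$ and $f(Z[\mathbf{o}])-f(Z)$ is negligible.
\item[(b)] Let $\lambda',I',Z'$ be as in (a) for the second leaf, and fix $F\colon Z\times Z'\to[0,1]$.
With overwhelming probability, the following holds for all $\mathbf{o}$ and $\mathbf{o}'$.
The difference $F(x,Z'[\mathbf{o}'])-F(x,Z')$ is negligible for all but a negligible fraction of $x\in Z[\mathbf{o}]$, and $F(Z[\mathbf{o}],Z'[\mathbf{o}'])-F(Z,Z')$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
The seeds that define the addresses at $I$ lie off the fixed paths.
They are therefore independent, and each takes any value with probability at most $Q^{-1+o(1)}$.
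Since $Z$ is spread, Lemma~\ref{lem-label} gives, for one such seed $s$ and any $o$,
\[\E_s\Bigl|\E_{x\in Z}\,f(x)\bigl(\one[\nu(s,z(x))=o]-1/|\Omega|\bigr)\Bigr|\le Q^{-1/2+o(1)}.\]
Expose the seeds one at a time, and apply this to $f$ multiplied by the indicator of the addresses prescribed so far.
Do the same with $1$ in place of $f$.
Markov's inequality and a union bound over $\mathbf{o}$ give (a).

For (b), apply (a) to $F(x,\cdot)$ for each $x\in Z$.
With overwhelming probability, it fails for only a negligible fraction of $Z$.
This is also a negligible fraction of $Z[\mathbf{o}]$, which has moderate density in $Z$.
Finally, apply (a) to $x\mapsto F(x,Z')$.
\end{proof}

\section{Atoms}\label{sec-atoms}

A nonempty set $Z$ in a colored host is an \emph{$r$-atom} for a color $\kappa$ and a word $w$ if there is a set $B\subseteq\Sigma^2$ with $|B|\le g^{-6}n^4$ that has the following property.
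Given any $A_1,\dots,A_r\subseteq Z$ of density at least $2^{-k}$ and any $\sigma_{ij}\in\Sigma^2\setminus B$ for $i<j$, there are $x_i\in A_i$ such that each $x_ix_j$ is an edge of color $\kappa$ whose word begins with $w\sigma_{ij}$.
Every nonempty set is a $1$-atom, and in that case we take $B=\emptyset$.

We first show that atoms separated by accurate holes can be joined into a copy of $\mathfrak{H}$.
The difficulty is that avoiding the sets $B$ forces some edges between different atoms to change their words.
The following suffix rule allows this.

Let $\F$ be the field with $n^8$ elements, and identify $\Sigma^2$ with a set of $n^4$ nonzero elements of $\F$.
Set $d=n/g^2$ and
\[\Omega^*=\Sigma^K\times\{0,\dots,K-1\}\times[n]\times\F^d.\]
For addresses $(u,j,a,\mathbf{p})$ and $(u',j',b,\mathbf{q})$, the rule $\psi^*$ ignores $z$ and $z'$.
It returns $u|_j\,\sigma$ if the dot product $\mathbf{p}\cdot\mathbf{q}$ equals some $\sigma\in\Sigma^2$, and $u|_j\langle ab\rangle$ otherwise.
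If $h\le2\ell$, then $|\Omega^*|^h\le2^{O(\ell^2n/g^2)}\le2^k/4$.

\begin{lemma}\label{lem-assembly}
Run the splitting process in a free coloring of a blow-up of $\mathrm{T}_Q(\Gamma,h,W,\psi^*)$, where $h\le2\ell$, the word $w_0$ is empty, and all permitted times are at most $t<K$.
Fix an extension with distortion $M$, a color $\kappa$, and $r\in\{1,k\}$.
Consider the event that there are $n/r$ leaves, pairwise separated by holes of color $\kappa$, whose sets $Z_\lambda$ are $r$-atoms for $\kappa$ and $\xi|_t$.
Its probability is at most
\[\eps\, n^{30}M^2(8/\phi)^{2h}+Q^{-\Omega(1)}.\]
\end{lemma}
\begin{proof}
Call an edge \emph{wrong} if its color is not $\kappa$.
For a node $\tau$ with a hole $(S_0,S_1)$ of color $\kappa$, let $\xi^\tau$ consist of the $K$ letters of $\xi$ after position $t_\tau$.
For $x\in S_0$ and $x'\in S_1$, set $F_\tau(x,x')=|\Sigma|^K$ if $xx'$ is wrong and the address of $x$ in this pair has first component $\xi^\tau$.
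Otherwise set $F_\tau(x,x')=0$.
The word $\xi^\tau$ is uniform given the hole, so $\E F_\tau(S_0,S_1)\le\eps$.

By Lemmas~\ref{lem-average} and~\ref{lem-seed}, the following statements hold outside an event of the stated probability.
In them, $\lambda<\lambda'$ are any two leaves that have sets and are separated by a hole of color $\kappa$ at a node $\tau$.
\begin{enumerate}
\item[(i)] $F_\tau(Z_\lambda,Z_{\lambda'})\le n^{-30}$.
\item[(ii)] Prescribing the address at one ancestor, or at all of them, leaves $1+o(1)$ times the expected fraction of $Z_\lambda$, and likewise of $Z_{\lambda'}$.
\item[(iii)] Once addresses at $\tau$ are prescribed on both sides, prescribing the remaining addresses changes the fraction of wrong edges negligibly.
\end{enumerate}
Assume that (i)--(iii) hold and that the $n/r$ atoms exist.
We will find a monochromatic copy of $\mathfrak{H}$, which is a contradiction.
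Put $w=\xi|_t$.

\emph{Choosing the words.}
Let $B^*$ be the union of the sets $B$ of the atoms, so $|B^*|\le g^{-5}n^4$.
Call an edge $ab$ of $\mathfrak{H}$ \emph{bad} if more than half of the words in $\Sigma^2$ starting with $\langle ab\rangle$ lie in $B^*$.
There are at most $2g^{-5}n^2$ bad edges.
Assign to each edge of $\mathfrak{H}$ the letter of the first non-bad edge at or after it.
If there is none, use the last non-bad edge.
Since $\binom n2\le n^2/2$, we can extend the assigned letters to words $\sigma_{ab}\in\Sigma^2\setminus B^*$ that increase strictly along $\mathfrak{H}$.

Call an edge \emph{displaced} if it shares its assigned letter with another edge.
Set $w_{ab}=w\sigma_{ab}$ for displaced edges and $w_{ab}=w\langle ab\rangle$ for all others.
These words are as required in the definition of a copy.
There are at most $4g^{-5}n^2$ displaced edges, so we can list the roles in such a way that each has at most $d$ displaced edges to earlier roles.
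Cut the list into consecutive blocks of size $r$, and assign the blocks to the atoms from left to right.

\emph{Choosing the addresses.}
Choose independent uniform vectors $\mathbf{p}_a\in\F^d$ for $a\in[n]$.
Let $\mathcal{I}$ be the event that, for each role $b$, the vectors $\mathbf{p}_a$ of the earlier roles $a$ with $ab$ displaced are linearly independent.
It fails with probability at most $2n/|\F|$.
On $\mathcal{I}$, choose $\mathbf{q}_b$ uniformly among the solutions of the equations $\mathbf{p}_a\cdot\mathbf{q}_b=\sigma_{ab}$ for these $a$.
Given all $\mathbf{p}_a$, the probability of $\mathbf{q}_b=\mathbf{q}$ is then
\[|\F|^{-d}\prod_a|\F|\,\one[\mathbf{p}_a\cdot\mathbf{q}=\sigma_{ab}].\]
Since $\sigma_{ab}\ne0$, each factor has mean at most $1$ over $\mathbf{p}_a$.
Consequently, for any $a$ earlier than $b$, the distribution of $(\mathbf{p}_a,\mathbf{q}_b)$ on $\mathcal{I}$ is at most $|\F|$ times the uniform one.
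If $ab$ is not displaced, it is at most the uniform one.
In particular, with probability $1-o(1)$, the event $\mathcal{I}$ holds and $\mathbf{p}_a\cdot\mathbf{q}_b\notin\Sigma^2$ for all such non-displaced pairs.

Choose also a uniform pair $(u',j')$.
For a role $a$ assigned to $\lambda$, let $U_a$ consist of the vertices of $Z_\lambda$ whose address at each ancestor $\tau$ is
\[(\xi^\tau,t-t_\tau,a,\mathbf{p}_a)\ \text{ if $\lambda$ is on the left of $\tau$,}\qquad(u',j',a,\mathbf{q}_a)\ \text{ otherwise.}\]
Here $\xi^\tau$ is defined as above, whatever the color of the hole at $\tau$.
On the event just described, all edges between sets $U_a$ and $U_b$ from different blocks have words beginning with $w_{ab}$.

Consider such $a$ and $b$, with $a$ earlier, and prescribe only the addresses at the node that separates their leaves.
If $\mathbf{p}_a$ and $\mathbf{q}_b$ were uniform and independent, then by (i) and (ii) the expected fraction of wrong edges would be at most $(1+o(1))Kn^2\cdot n^{-30}\le n^{-26}$.
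For the actual distribution, we lose a factor of at most $|\F|=n^8$.
By Markov's inequality and (iii), we can thus fix the choices so that, in addition, at most an $n^{-4}$ fraction of the edges between $U_a$ and $U_b$ are wrong for all such pairs.

\emph{Embedding.}
Delete from $U_a$ every vertex that is joined by wrong edges to more than an $n^{-2}$ fraction of some $U_b$ in a later block.
This removes at most a $1/n$ fraction of $U_a$.
Now embed the blocks in order.
When we reach a block, the wrong edges to vertices already chosen exclude at most another $1/n$ fraction of each of its sets $U_a$.
By (ii), what remains has density at least $|\Omega^*|^{-h}/4\ge2^{-k}$ in the atom.
The atom therefore supplies the vertices of this block, with words beginning with $w\sigma_{ab}$.
We obtain a copy of $\mathfrak{H}$ in color $\kappa$.
\end{proof}

We use Lemma~\ref{lem-assembly} twice.
The first application produces atoms in a small host.

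\begin{proposition}\label{prop-atom}
There is a host $\Gamma_1$ with at most $2^n$ vertices and with the following property.
Let $Y$ be a blow-up of $\Gamma_1$ with a free coloring, let $\kappa$ be a color, and let $\xi$ be a uniformly random infinite word.
Then there are random sets $Z_j\subseteq Y$ for $0\le j<g^7$, depending on $\xi$ and on fresh randomness, such that
\begin{enumerate}
\item[(a)] $|Z_j|\ge2^{-n}|Y|$ and $\E[f(Z_j)\mid\xi]\le2^{O(\ell^2)}f(Y)$ for all $f\ge0$, and
\item[(b)] for a uniformly random $j$, the set $Z_j$ is a $k$-atom for $\kappa$ and $\xi|_{2j}$ with probability at least $3/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Theta_1$ have the vertices $(w,a,\sigma_1,\dots,\sigma_k)$, where $|w|\le2g^7$, $a\in[k]$, and $\sigma_b\in\Sigma^2$.
For $a<b$, join $(w,a,\sigma_1,\dots,\sigma_k)$ to every vertex $(w,b,\dots)$ by an edge with word $w\sigma_b$.
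Set $Q=2^{\ell^5k}$ and $h=\ell+4$.
Let $\Gamma_1=\mathrm{T}_Q(\mathrm{L}_Q(\Theta_1),h,W,\psi^*)$, where $W$ is a single vertex.
Then $|V(\Theta_1)|=2^{O(\ell k)}$ is moderate and $|V(\Gamma_1)|=2^{O(\ell^6k)}=2^{o(n)}$.

Run the splitting process from $X=Y$, with $w_0$ empty and
\[\delta_0=1,\qquad D=3\ell^3k,\qquad\eps=2^{-\ell^3},\qquad\phi=n^{-5}.\]
Permit only the color $\bar\kappa$ other than $\kappa$, and the times $2,4,\dots,2g^7$.
Lemma~\ref{lem-assembly} with $r=1$ and $Z_\lambda=Y_\lambda$ shows that at least $n$ leaves receive a piece with probability only $o(1)$.
There are $16n$ leaves, so a uniformly random leaf receives a piece with probability at most $1/8$.

Choose such a random leaf, and let $Y^j$ be the deepest piece on its path at time $2j$.
Put $w=\xi|_{2j}$.
If $Y^j$ belongs to the leaf, set $B_j=\emptyset$ and $Z_j=Y^j$.
Otherwise, let $B_j$ be the set of $\sigma\in\Sigma^2$ for which $Y^j$ is $(\bar\kappa,w\sigma)$-rich with the parameters of the process.
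Let $Z_j$ be $Y^j$ with the exceptional sets of all the words $w\sigma$, $\sigma\notin B_j$, removed.
This removes at most a $1/n$ fraction of $Y^j$.
We have $|Y^j|\ge\delta_h|Y|/|V(\Gamma_1)|$, and $Y^j$ is one of $h+1$ pieces, so (a) follows from Lemma~\ref{lem-average}.

The ratio $|B_j|/n^4$ is the conditional probability that $Y^j$ splits at time $2j+2$.
Hence $\sum_j\E|B_j|/n^4\le h$.
For a random $j$, we thus have $|B_j|>g^{-6}n^4$ with probability at most $h/g=o(1)$.
So, with probability at least $3/4$, the piece $Y^j$ has depth $i<h$ and $|B_j|\le g^{-6}n^4$.

We show that $Z_j$ is then an atom with $B=B_j$.
Let $A_1,\dots,A_k$ and $\sigma_{ab}\notin B_j$ be given.
Put $o_a=(w,a,\sigma_{a1},\dots,\sigma_{ak})$, where the entries $\sigma_{ab}$ with $b\le a$ are arbitrary.
By Lemma~\ref{lem-line}, there is a line $\Lambda$ for which all the sets $U_a=A_a[\Lambda,o_a]$ are $\delta_i2^{-k-3}$-thick.
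All pairs between $U_a$ and $U_b$ lie over edges with word $w\sigma_{ab}$.
With $\theta=2^{-2\ell^3k}$, subsets of density at least $\theta$ in $U_a$ are $4\delta_{i+1}$-thick.
By Lemma~\ref{lem-hole}, each pair $(U_a,U_b)$ is therefore $(\theta,\eps/4)$-dense in color $\kappa$.
Since $(\eps/4)^k\ge k\theta$, Lemma~\ref{lem-greedy} gives the required clique.
\end{proof}

\section{Finding accurate holes}\label{sec-core}

For the rest of the paper, set $Q=2^{nL^6}$ and $D^*=100nL^4$.
We construct a host $\Gamma_2$ in which free colorings have very accurate holes.

Let $\Theta_2$ have the vertices $(w,a)$ with $|w|<K$ and $a\in[n]$.
For $a<b$, it has an edge from $(w,a)$ to $(w,b)$ with word $w\langle ab\rangle$.
Take $\nu'\colon[Q]^2\to\{0,\dots,K\}$ from Lemma~\ref{lem-label}, for the distribution that gives probability $n^{-3}$ to each $j<K$.
Let $\Omega=[n]^K$, and let $\psi(o,o',z,z')$ be the prefix of length $\nu'(z,z')$ of the word
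\[(o_1,o_1')(o_2,o_2')\cdots(o_K,o_K').\]
With $h=\log(8c)=21L+3$, define
\[\Gamma_2=\mathrm{T}_Q\bigl(\mathrm{L}_Q(\Theta_2),h,\mathrm{L}_Q(\Theta_2),\psi\bigr).\]
We have $|V(\Gamma_2)|=Q^{3h+3}$, and both $|V(\Theta_2)|$ and $|\Omega|^h$ are $2^{o(n)}$.

\begin{proposition}\label{prop-core}
Let $X$ be a set of density at least $\delta\ge2^{-O(nL^5)}$ in a blow-up of $\Gamma_2$ with a free coloring.
Let $|w_0|\le K-2T$, and let $\xi$ be a uniformly random infinite extension of $w_0$.
With probability at least $n^{-10}$, there are a color $\kappa$ and a time $t$ with $|w_0|<t\le|w_0|+2T$ such that $X$ is $(\kappa,\xi|_t)$-rich with parameters $(2\delta2^{-D^*},2^{-c},n^{-10})$.
\end{proposition}

Richness here refers to the fibers and edges of $\Gamma_2$ itself.

\begin{proof}
Suppose not.
Call a word $w$ \emph{clean} if $X$ is not rich with these parameters for any color and any one-letter extension of $w$.
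For clean $w$, let $J(w)$ be the union of the corresponding $2n^2$ exceptional sets.
It has density at most $2n^{-8}$ in $X$.
For each $t$ with $|w_0|\le t<|w_0|+2T$, the word $\xi|_t$ fails to be clean with probability at most $n^2\cdot n^{-10}$.
Put $\rho=2^{-2c}$.

\begin{claim}\label{claim-weak}
Let $w$ be clean, let $a<b$, and let $A,B\subseteq X\setminus J(w)$ be spread sets that are $4\delta2^{-D^*}$-thick in the blow-up of $\Gamma_2$.
Suppose that, for some $j<K$, every pair in $A\times B$ with $\nu'(z,z')=j$ lies over an edge of $\Gamma_2$ with word $w\langle ab\rangle$.
Then each color has at least $\rho|A||B|$ edges between $A$ and $B$ whose words begin with $w\langle ab\rangle$.
\end{claim}

Indeed, the sets $A',B'$ from Lemma~\ref{lem-hole} are spread.
By Lemma~\ref{lem-label}, at least an $n^{-3}/2$ fraction of their pairs have $\nu'(z,z')=j$.
The claim follows, since $n^{-3}2^{-c}/8\ge\rho$.

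Now run the splitting process from $X$ with
\[\delta_0=\delta,\qquad D=3nL^3,\qquad\eps=2^{-L^3},\qquad\phi=c^{-2}.\]
Permit only the color blue, and all times up to $t_1=|w_0|+T$.
Note that $(4/\phi)^h=2^{O(L^2)}\le n$ and $\delta_h2^{-12n}\ge4\delta2^{-D^*}$.
Call a piece $Y$ \emph{fine at time $t$} if $\xi|_t$ is clean and $|Y\cap J(\xi|_t)|\le|Y|/n$.
By Lemma~\ref{lem-average} and Markov's inequality, with probability $1-o(1)$ all pieces are fine at all times $t$ with $|w_0|\le t<|w_0|+2T$.

\medskip\noindent\emph{Step 1: the process reaches all leaves.}
Let $Y$ be a piece of depth $i<h$ that is fine at time $t<t_1$, and put $w=\xi|_t$.
We show that $Y$ is rich in blue, with the parameters of the process, for at least $\phi n^2$ one-letter extensions of $w$.

Suppose otherwise.
For each pair $ab$ of roles, let $J_{ab}=Y$ if $Y$ is rich for $w\langle ab\rangle$, and let $J_{ab}$ be the exceptional set if it is not.
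Then $\sum_{a<b}|J_{ab}|\le2\phi n^2|Y|$.
For $x\in Y$, put $\pi_a(x)=\{b:x\in J_{ab}\}$, and let $d_a$ be the average of $|\pi_a(x)|$ over $Y$.
Thus $\sum_ad_a\le4\phi n^2$.
At least a third of the vertices of $Y$ lie outside $J(w)$ and satisfy $|\pi_a(x)|\le2d_a$.
Hence there is a set $Y_a\subseteq Y\setminus J(w)$ of size at least $2^{-n-1}|Y|$ on which $\pi_a(x)$ is a constant set $\pi_a$ of size at most $2d_a$.

Call a pair $ab$ \emph{poor} if $b\in\pi_a$ or $a\in\pi_b$.
There are at most $8\phi n^2$ poor pairs, so we can list the roles in such a way that each forms a poor pair with at most $4n/c$ earlier roles.
By Lemma~\ref{lem-line}, there is a line $\Lambda$ for which all the sets $U_a=Y_a[\Lambda,(w,a)]$ are $\delta_i2^{-n-3}$-thick in the cell of $Y$.
With $\theta=2^{-2nL^3}$, subsets of density at least $\theta$ in $U_a$ are $4\delta_{i+1}$-thick.

All words between $U_a$ and $U_b$ begin with $w\langle ab\rangle$.
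If $ab$ is not poor, then both sets avoid $J_{ab}$, so $(U_a,U_b)$ is $(\theta,\eps/4)$-dense in red by Lemma~\ref{lem-hole}.
If $ab$ is poor, then the pair is $(\theta,\rho)$-dense in red by Claim~\ref{claim-weak} with $j=0$.
Since
\[(\eps/4)^n\rho^{4n/c}=2^{-n(L^3+10)}\ge n\theta,\]
Lemma~\ref{lem-greedy} gives a red copy of $\mathfrak{H}$, a contradiction.

A fine piece therefore splits at the next time with conditional probability at least $\phi$.
The probability that it stays fine and waits for more than $\phi^{-2}$ steps is at most $e^{-1/\phi}=o(2^{-h})$.
As $h\phi^{-2}\le T$, all $8c$ leaves receive pieces by time $t_1$ with probability $1-o(1)$.

\medskip\noindent\emph{Step 2: choosing a time with small degrees.}
Cut $[n]$ into $8c$ equal intervals and assign them to the leaves from left to right.
Call a pair of vertices from the two sides of a hole \emph{defective} if it is red or has $\nu'(z,z')<K$.
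Let $\chi$ be the indicator of defective pairs.
The sides of each hole are spread, so $\chi(S_0,S_1)\le\eps+2Kn^{-3}\le2\eps$.
Set $\gamma=2^{-L^2}$.
Choose $t$ uniformly from $\{t_1,\dots,t_1+T-1\}$, and put $w=\xi|_t$.

Consider distinct leaves $\lambda$ and $\lambda'$, separated at $\tau$.
Each letter has two components.
We say that the first belongs to the left side of $\tau$ and the second to the right side.
For a vertex $x$ on either side and $j\ge t_\tau$, compare the first $j-t_\tau$ entries of its address at $\tau$ with the components of $\xi_{t_\tau+1},\dots,\xi_j$ that belong to its side.
Set $R_j(x)=n^{j-t_\tau}$ if they all agree, and $R_j(x)=0$ otherwise.
For $x\in Y_\lambda$, define
\[m_j(x)=\E_{x'\in Y_{\lambda'}}\,\chi(x,x')R_j(x').\]
For a fixed pair in the hole, $R_{t_1}(x)R_{t_1}(x')$ has mean $1$ over the letters after position $t_\tau$.
Lemma~\ref{lem-average} thus gives
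\begin{equation}\label{eq-start}
\E\,\E_{x\in Y_\lambda}R_{t_1}(x)m_{t_1}(x)\le2\eps(4/\phi)^{2h}.
\end{equation}

Condition on everything up to time $t_1$.
Then $(R_j(x))_{j\ge t_1}$ and $(m_j(x))_{j\ge t_1}$ are nonnegative martingales.
They depend on different components of the letters, so they are independent.
Call $x$ \emph{dangerous for $\lambda'$} if at least one of the $n$ possible values of the relevant component of $\xi_{t+1}$ would give $m_{t+1}(x)\ge\gamma$.

Let $\zeta$ be the first $j\in\{t_1,\dots,t_1+T\}$ with $m_j(x)\ge\gamma$.
By the maximal inequality for nonnegative martingales, $\zeta$ exists with probability at most $m_{t_1}(x)/\gamma$.
For fixed $t$, the vertex $x$ is dangerous with probability at most $\Pr[\zeta\le t]+n\Pr[\zeta=t+1]$.
Averaging over $t$ bounds this by $(1+n/T)m_{t_1}(x)/\gamma$.
Let $P_{\lambda\lambda'}$ be the average over $x\in Y_\lambda$ of $R_t(x)\one[x\text{ is dangerous for }\lambda']$.
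By independence and~\eqref{eq-start},
\[\E P_{\lambda\lambda'}\le(1+n/T)\gamma^{-1}\cdot2\eps(4/\phi)^{2h}=2^{-L^3+O(L^2)}.\]
Hence, with probability $1-o(1)$, the sum of all the $P_{\lambda\lambda'}$ is at most $\gamma/10$.

\medskip\noindent\emph{Step 3: the blue copy.}
Let $a$ be a role on $\lambda$, and let $\tau$ be an ancestor of $\lambda$.
Let $V_a^\tau$ consist of the vertices $x\in Y_\lambda$ for which $R_t(x)>0$ at $\tau$ and the next entry of the address at $\tau$ is $a$.
Put $V_a=\bigcap_\tau V_a^\tau$.
By Lemma~\ref{lem-seed}(a), with overwhelming probability,
\[|V_a^\tau|=(1+o(1))n^{-(t+1-t_\tau)}|Y_\lambda|\qquad\text{and}\qquad|V_a|\ge2^{-n}|Y_\lambda|.\]

For $\lambda'\ne\lambda$ separated from $\lambda$ at $\tau$, let $p_{a\lambda'}$ be the fraction of $V_a^\tau$ that is dangerous for $\lambda'$.
Summing over the roles $a$ on $\lambda$ gives $\sum_ap_{a\lambda'}\le(1+o(1))nP_{\lambda\lambda'}$.
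Call $a$ \emph{heavy} if $\sum_{\lambda'}p_{a\lambda'}>1/4$.
By Step 2, there are at most $\gamma n$ heavy roles.
If $x$ is not dangerous for $\lambda'$, then $\chi(x,V_b^\tau)\le(1+o(1))\gamma$ for every role $b$ on $\lambda'$.

We now apply Lemma~\ref{lem-seed} to impose the addresses at the other ancestors.
With overwhelming probability, the set $J(w)$ covers only an $o(1)$ fraction of each $V_a$.
Moreover, if $a$ is not heavy, then all but a $1/4+o(1)$ fraction of $x\in V_a$ satisfy $\chi(x,V_b)\le2\gamma$ for all roles $b$ on other leaves.
Fix an outcome in which all the statements so far hold.

Each leaf cell is a blow-up of $\mathrm{L}_Q(\Theta_2)$.
Choose independent uniformly random lines $\Lambda_\lambda$, and set $U_a=V_a[\Lambda_\lambda,(w,a)]$ for each role $a$ on $\lambda$.
For a non-heavy $a$ on $\lambda$, first expose the lines of the other leaves, and apply Lemma~\ref{lem-line} to the functions $\chi(x,\cdot)$.
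With overwhelming probability, all but a $1/4+o(1)$ fraction of $x\in V_a$ satisfy
\begin{equation}\label{eq-degree}
\chi(x,U_b)\le3\gamma\quad\text{for all roles $b$ on other leaves.}
\end{equation}
Then expose $\Lambda_\lambda$.
By Lemma~\ref{lem-line} again, the same fraction of $U_a$ satisfies~\eqref{eq-degree}, up to $o(1)$.
Similarly, $J(w)$ covers an $o(1)$ fraction of every $U_a$.

Fix such lines.
Delete $J(w)$ from all the sets $U_a$, and delete the vertices violating~\eqref{eq-degree} from the sets of non-heavy roles.
Each set keeps at least half of its vertices.
The new sets, which we again call $U_a$, are $\delta_h2^{-n-3}$-thick in their cells.
For non-heavy $a$, all vertices of $U_a$ satisfy~\eqref{eq-degree} with $6\gamma$ in place of $3\gamma$.

Consider the graph formed by the blue edges between $U_a$ and $U_b$ whose words begin with $w\langle ab\rangle$, for all $a<b$.
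If $a$ and $b$ lie on the same leaf, then all pairs between $U_a$ and $U_b$ lie over edges of $\Gamma_2$ with word $w\langle ab\rangle$.
If their leaves are separated at $\tau$, then the same holds for the pairs with $\nu'(z,z')=t+1-t_\tau$.
In the latter case, every non-defective pair is also an edge of our graph.

By Claim~\ref{claim-weak}, all pairs $(U_a,U_b)$ are $(2^{-10n},\rho)$-dense in this graph.
Given any vertices $x_a\in U_a$ for $a\ne i$, a random vertex of $U_i$ has on average at most
\[r=\frac{n}{8c}+\gamma n+6\gamma n\]
non-neighbors among them.
The three terms account for the roles on the leaf of $i$, the heavy roles, and the remaining roles.
Since $\rho^{2r}=2^{-4cr}\ge2^{-n}$, Theorem~\ref{thm-switch} gives a blue copy of $\mathfrak{H}$.
This contradiction finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

For a word $w$, let $w\Gamma_1$ be the host $\Gamma_1$ with $w$ prepended to all its words.
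Let $\Theta_3$ be the disjoint union of the hosts $w\Gamma_1$ with $|w|<K$.
It has at most $2^{2n}$ vertices, which is moderate.
With $h=2\log(4g)=14L+4$, define
\[\Gamma_3=\mathrm{T}_Q\bigl(\Gamma_2,h,\mathrm{L}_Q(\Theta_3),\psi^*\bigr).\]
This host has $(|V(\Gamma_2)|Q)^hQ^3=Q^{O(L^2)}=2^{O(nL^8)}$ vertices.
It remains to show that it has no free coloring.
Suppose that it has one.

Run the splitting process from $X=V(\Gamma_3)$, with $w_0$ empty and
\[\delta_0=1,\qquad D=D^*,\qquad\eps=2^{-c},\qquad\phi=n^{-10}.\]
Permit both colors.
List the inner nodes by non-decreasing depth, and permit the times in $(2T(i-1),2Ti]$ for the $i$th node.
The process ends by time $t_0=2^{h+1}T$, and $t_0+2g^7<K$.
Also, $\delta_h=2^{-O(nL^5)}$.

By Proposition~\ref{prop-core}, a node that has received a piece splits during its interval with conditional probability at least $n^{-10}$.
So all $16g^2$ leaves receive pieces with probability at least
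\[p=n^{-160g^2}.\]
Color each pair of leaves by the color of the hole that separates them.
By induction on the depth, the product of the sizes of the largest red and the largest blue clique is at least the number of leaves.
Hence there is a color $\kappa$ such that, with probability at least $p/2$, some $4g$ leaves have pieces and are pairwise separated by holes of color $\kappa$.

We now define an extension.
Put $w=\xi|_{t_0}$.
For each leaf $\lambda$ with a piece, choose a uniformly random line $\Lambda$.
By Lemma~\ref{lem-line}, with overwhelming probability, all the sets $Y_\lambda[\Lambda,o]$ with $o\in V(w\Gamma_1)$ have at least $\lceil|Y_\lambda|/(2Q|V(\Theta_3)|)\rceil$ vertices.
If this fails, the leaf gets no set.
Otherwise, trim each of these sets to exactly this size.
Their union $Y'_\lambda$ is a blow-up of $w\Gamma_1$.
By Lemma~\ref{lem-label}, each point has a label from $w\Gamma_1$ on at most $2Q|V(\Gamma_1)|/|V(\Theta_3)|$ of the $Q^2$ lines.
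Therefore $\E f(Y'_\lambda)\le4f(Y_\lambda)$ for all $f\ge0$.

Apply Proposition~\ref{prop-atom} to $Y'_\lambda$, the color $\kappa$, and the part of $\xi$ after position $t_0$.
We obtain sets $Z_{\lambda,j}$ for $0\le j<g^7$.
Each has moderate density in the union of the fibers over $\Lambda$, so it is spread.
For every fixed $j$, these sets thus form an extension with distortion $2^{O(\ell^2)}$.

Condition on an outcome up to time $t_0$ in which the $4g$ leaves exist, and choose $j$ uniformly.
For each of these leaves, $Z_{\lambda,j}$ is a $k$-atom for $\kappa$ and $\xi|_{t_0+2j}$ with probability at least $2/3$.
By Markov's inequality, at least $g$ of them are atoms with probability at least $1/2$.
Hence, for some fixed $j$, the event in Lemma~\ref{lem-assembly} with $r=k$ and $t=t_0+2j$ has probability at least
\[p/4=2^{-O(g^2\ell)}.\]
That lemma, however, bounds this probability by
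\[2^{-g^3+O(\ell^2)}+Q^{-\Omega(1)}<p/4.\]
This contradiction proves Theorem~\ref{thm-main}.\qed

\section{Open problems}\label{sec-open}

The question of Balko and Vizer is now reduced to a power of $\log\log n$ in the exponent.
We do not know whether some unbounded factor is necessary.

\begin{problem}
Does every edge-ordered graph $\mathfrak{G}$ on $n$ vertices satisfy $\overline{R}_e(\mathfrak{G})\le2^{O(n)}$?
\end{problem}

Our proof passes from inaccurate holes to accurate ones in a single step.
It is tempting to insert further steps in order to replace $\log\log n$ by a higher iterate of the logarithm.
One obstacle is Step 2 of Proposition~\ref{prop-core}, which uses $T$ letters of $\log(n^2)$ bits each and needs $\eps n/T$ to be small.
This is affordable only if $\eps$ is already below a negative power of $\log n$.

We have also used repeatedly that a pair which is sparse in one color is dense in the other.
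For three or more colors, the bound of Balko and Gli\v{s}i\'c~\cite{bg} is $2^{O(n^4\log n)}$.

\begin{problem}
For every fixed number of colors, are edge-ordered Ramsey numbers of graphs on $n$ vertices at most $2^{o(n\log n)}$?
\end{problem}

\end{document}
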